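\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumptions}[thm]{Assumptions}
\numberwithin{equation}{thm}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
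\newcommand{\sP}{{\mathcal P}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\begin{document}
\title[A Lefschetz theorem for moduli stacks]{A Lefschetz theorem for
moduli stacks of canonically polarized manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Fix a polynomial $h$ of degree $n\geq 1$. We write $\sM_h$ for the
stack of canonically polarized complex manifolds with Hilbert
polynomial $h$, and $M_h$ for its coarse moduli scheme \cite{Vie}.
E. Viehweg and K. Zuo proved in \cite{V-Z} that $\sM_h$ is Brody
hyperbolic. So in this respect families behave like variations of
Hodge structures, even when no Torelli theorem is available. The
present article carries a second property of variations of Hodge
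structures over to $\sM_h$. If $D$ is a non-singular complete
intersection of dimension at least two in a projective manifold $Y$,
then each polarized variation of Hodge structures on $D$ extends to
$Y$, by the Lefschetz theorem for $\pi_1$ and by \cite{Sim}, 4.3. We
will show that, under a bound on the degrees which only involves $Y$
and $n$, the families themselves extend to a Zariski neighborhood of
$D$.

For a projective manifold $Y$ of dimension $N$ with an ample
invertible sheaf $\sA$, let $a=a(Y,\sA)$ be the smallest non-negative
integer for which there is an exact sequence
$$
\sP_N\longrightarrow\cdots\longrightarrow\sP_0\longrightarrow
T_Y\longrightarrow 0,
$$
where each $\sP_i\otimes\sA^a$ is a direct sum of nef invertible
sheaves. Such an integer exists by Serre's theorem. It is zero for
projective spaces and for abelian varieties.

\begin{theorem}\label{main}
Let $D\subset Y$ be a non-singular complete intersection of divisors
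in $|\sA^{d_1}|,\ldots,|\sA^{d_c}|$, with $c\geq 1$. Assume that
$$
\dim(D)>{\rm Min}\{c,n\}\mbox{ \ \ and \ \ }
d_i>a\cdot(n-1)\mbox{ \ for all }i.
$$
Then each family in $\sM_h(D)$ is the restriction of a family in
$\sM_h(U)$, for some Zariski open neighborhood $U$ of $D$ in $Y$. More
precisely, the restriction
$$
\varinjlim_{U\supset D}\sM_h(U)\longrightarrow\sM_h(D)
$$
is an equivalence of categories.
\end{theorem}

The complement of $U$ has dimension less than $c$. In particular, if
$\dim(Y)\geq 3$, a family over any non-singular hypersurface of degree
larger than $a\cdot(n-1)$ extends to the complement of finitely many
points in $Y$. The hypersurface need not be general, even if it is a
surface, and the polynomial $h$ enters only through its degree.
Hyperbolicity alone does not imply such a statement: the identity of a
hyperbolic surface in $\PP^3$ does not extend to any Zariski
neighborhood.

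Without conditions on the degrees and on the codimension, the
extension problem is decided on one infinitesimal neighborhood, whose
order is again independent of $h$ for fixed $n$. Let $D_k$ be the
subscheme defined by the $k$-th power of the ideal sheaf of $D$.

\begin{theorem}\label{finite}
Let $D\subset Y$ be any non-singular complete intersection of divisors
in $|\sA^{d_1}|,\ldots,|\sA^{d_c}|$ with $\dim(D)\geq 2$. If $k\geq 2$
and $k\cdot d_i>a\cdot(n-1)$ for all $i$, then
$\varinjlim_{U\supset D}\sM_h(U)\to\sM_h(D_k)$ is an equivalence.
\end{theorem}

Both theorems have a version for polarized manifolds with a semi-ample
canonical sheaf, under a stronger condition on $\dim(D)$ (see
\ref{general}). Combining the extension of families with the results
of Viehweg and Zuo one obtains:

\begin{corollary}\label{cover}
Let $W$ be a projective manifold of dimension at least two, with ample
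invertible sheaves $\sA$ and $\sL$, and let $\pi:D\to W$ be the cyclic
covering of degree $m$ defined by a non-singular divisor in $|\sL^m|$.
If $\sL^m\otimes\sA^{-a(W,\sA)\cdot(n-1)}$ is ample, then each family
in $\sM_h(D)$ is the pullback of a family in $\sM_h(W)$.
\end{corollary}

\begin{corollary}\label{abelian}
Let $Y$ be an abelian variety and let $D$ be a non-singular complete
intersection of divisors in $|\sA^{d_1}|,\ldots,|\sA^{d_c}|$, for
arbitrary positive $c$ and $d_i$. If $\dim(D)>n$, all families in
$\sM_h(D)$ are isotrivial.
\end{corollary}

Many of the manifolds in \ref{abelian} have an ample cotangent bundle
\cite{Deb}. Their fundamental group is abelian, so the corollary
agrees with the topological hyperbolicity of moduli spaces expected in
\cite{L-S-Z}.\\

The closest earlier work known to us is due to D. Litt \cite{Lit}. He
extends morphisms from an arbitrary ample divisor $D\subset Y$, with
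$\dim(Y)\geq 3$, to a smooth Deligne-Mumford stack with nef cotangent
sheaf and of dimension less than $\dim(D)$. This applies, for example,
to families of curves of genus $g$ if $\dim(Y)\geq 3g-1$. Earlier,
A. J. Sommese \cite{So1} had extended morphisms whose fibres have
dimension at least two. These results do not apply to $\sM_h$, which
is singular in general and whose dimension is not bounded in terms of
$n$. Moreover, the positivity of its cotangent sheaf is only
conjectured. Among the problems raised in \cite{V-Z}, the bigness of
the logarithmic canonical sheaf of the base has been shown in
\cite{C-P}, the Kobayashi hyperbolicity for effectively parametrized
families in \cite{T-Y}, and the Brody hyperbolicity in the semi-ample
case in \cite{Den}. The weak positivity of the sheaf of logarithmic
one-forms seems to be open.

We do not prove this conjecture. In its place we use a vanishing
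theorem for the relative tangent sheaf, twisted by a negative sheaf
from the base (see \ref{tangent}). The price is the lower bound for
the degrees, and the restriction to families without singular fibres.
Thus we have to leave open:

\begin{question}
Does \ref{main} hold true without a bound on the degrees? Does it hold
true for families over $D\setminus B$, where $B\subset Y$ is a normal
crossing divisor, transversal to $D$?
\end{question}

The steps of the proof, and the sources of the methods, are described
at the end of section 1.

\section{A more general statement}

All schemes are defined over $\C$. To handle the two theorems and the
cyclic coverings together, we isolate the properties of the embedding
$D\subset Y$ which will be used.

\begin{definition}\label{bounded}
Let $D$ be a projective manifold of dimension $r$ and let $\sB$ be a
nef invertible sheaf on $D$. A locally free sheaf on $D$ is called
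$\sB$-bounded if it has a filtration by subbundles, such that each
graded piece $\sT$ fits into an exact sequence
$$
\sP_r\longrightarrow\cdots\longrightarrow\sP_0\longrightarrow
\sT\longrightarrow 0,
$$
where each $\sP_i\otimes\sB$ is a direct sum of nef invertible
sheaves.
\end{definition}

\begin{assumptions}\label{setup}
Let $Y$ be a projective variety, and let $D$ be a connected projective
submanifold of its non-singular locus, of dimension $r\geq 2$ and of
codimension $c\geq 1$. We write $\sI$ for the ideal sheaf of $D$,
$D_l$ for the subscheme defined by $\sI^l$, and $\hat{Y}$ for the
formal completion of $Y$ along $D$. We assume:
\begin{enumerate}
\item[a)] The normal sheaf of $D$ is a direct sum
$\sN_1\oplus\cdots\oplus\sN_c$ of ample invertible sheaves.
\item[b)] $T_Y|_D$ is $\sB$-bounded, for a given nef invertible sheaf
$\sB$.
\item[c)] The effective Lefschetz condition holds true. That is, each
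locally free sheaf of finite rank on $\hat{Y}$ is the completion of
one on a Zariski neighborhood of $D$, and each homomorphism between
the completions of two such sheaves comes from a unique homomorphism
on a sufficiently small Zariski neighborhood.
\end{enumerate}
An invertible sheaf $\sL$ on $D$ will be called admissible if
$\sL\otimes\sB^{1-n}$ is ample.
\end{assumptions}

The tensor product of an admissible sheaf with a nef one is
admissible. Since $r\geq 2$, condition c) holds true by A.
Grothendieck's theory if $D$ is a complete intersection in a
projective manifold (\cite{Har}, IV, 1.5), and if $D$ is an ample
Cartier divisor on a normal variety $Y$ (\cite{SGA2}, XII, 2.4 and
3.4).

By a family over a scheme $W$ we mean a pair $(g:V\to W,\sH)$, where
$g$ is smooth and projective, with connected $n$-dimensional fibres
$F$ for which $\omega_F$ is semi-ample, and where $\sH$ is a $g$-ample
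invertible sheaf. An isomorphism of families includes an isomorphism
of the sheaves $\sH$. In the canonically polarized case we always take
$\sH=\omega_{V/W}$, with the isomorphisms induced by those of $V$.

For a family $f:X\to D$ let $\delta=\delta(f)$ be the largest
dimension of a closed subvariety of a fibre $F$ on which $\omega_F$ is
numerically trivial. Then $0\leq\delta\leq n$, and $\delta=0$ in the
canonically polarized case.

\begin{proposition}\label{general}
Under the assumptions made in \ref{setup} let $k\geq 1$ be an integer
for which $\sN_1^k,\ldots,\sN_c^k$ are admissible. Consider a family
over $D_k$, with restriction $f:X\to D$ to $D$. Assume that it is
canonically polarized, or that $r\geq 3$. Assume moreover that either
\begin{enumerate}
\item[i)] $k=1$ and $r>\delta+{\rm Min}\{c,n\}$, or
\item[ii)] $k\geq 2$ and $r\geq\delta+2$.
\end{enumerate}
Then the family extends to a Zariski neighborhood of $D$. Given two
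extensions, the identity over $D_k$ extends in a unique way to an
isomorphism over a sufficiently small Zariski neighborhood of $D$.
\end{proposition}

\begin{proof}[Proof of \ref{main} and \ref{finite}, using
\ref{general}]
We choose $\sN_i=\sA^{d_i}|_D$ and $\sB=\sA^a|_D$. All the kernels in
the sequence defining $a$ are locally free. So its restriction to $D$
is exact, and $T_Y|_D$ is $\sB$-bounded. The completion $\hat{Y}$ does
not change if the divisors cutting out $D$ are replaced by multiples.
Hence in order to verify \ref{setup}, c), we may assume that they are
hypersurface sections for one projective embedding of $Y$. Now
\ref{general}, with $\delta=0$, says that the restriction functors are
essentially surjective and fully faithful.
\end{proof}

As in \cite{SGA2} and \cite{Lit}, the family will first be lifted to
all the $D_l$, and then be algebraized. The obstructions lie in groups
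$H^2(X,T_{X/D}\otimes f^*\sL^{-1})$. Following L. Migliorini
\cite{Mig} and S. Kov\'acs \cite{Kov} we study relative differential
forms by applying the Akizuki-Kodaira-Nakano theorem on the total
space $X$. This is prepared in section 2.

Comparing $\Omega^{n-1}_{X/D}$ with the sheaves $\Omega^p_X$ brings in
the symmetric powers of $\Omega^1_D$ up to order $n-1$. Their degrees
grow with the $d_i$, and faster than the degree of the normal sheaf if
$n$ is large. So this comparison is of no use, however large the $d_i$
are chosen. The main point, treated in section 3, is that $\Omega^1_D$
can be replaced by $\Omega^1_Y|_D$. This amounts to the vanishing of a
single class in $H^2$, and we will see that this class is the image of
an edge morphism whose target is zero. In section 4 we deduce that all
the obstruction groups vanish. Section 5 contains the algebraization,
and section 6 the proofs of the corollaries.

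\section{Vanishing on the total space}

\begin{notations}\label{not}
In this section and in the next two we keep the assumptions
\ref{setup}, and $f:X\to D$ denotes a family. We write
$$
\omega=\omega_{X/D},\ \ \ \sE=\Omega^1_Y|_D\mbox{ \ \ and \ \ }
\sC=\sI/\sI^2=\sN_1^{-1}\oplus\cdots\oplus\sN_c^{-1}.
$$
There are exact sequences of locally free sheaves
\begin{gather}
0\longrightarrow\sC\longrightarrow\sE\longrightarrow\Omega^1_D
\longrightarrow 0,\label{conormal}\\
0\longrightarrow f^*\Omega^1_D\longrightarrow\Omega^1_X
\longrightarrow\Omega^1_{X/D}\longrightarrow 0.\label{taut}
\end{gather}
By contraction we identify $T_{X/D}$ with
$\Omega^{n-1}_{X/D}\otimes\omega^{-1}$.
\end{notations}

An invertible sheaf $\sR$ on a projective manifold $X$ is called
$e$-ample if some positive power of $\sR$ is the pullback of an ample
sheaf under a morphism whose fibres have dimension at most $e$.
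Sommese's vanishing theorem \cite{So2} (see also \cite{E-V}, section
6) says that for such a sheaf
$$
H^q(X,\Omega_X^p\otimes\sR^{-1})=0\mbox{ \ \ for \ \ }
p+q<\dim(X)-e.
$$
For canonically polarized families only the case $e=0$ is needed,
which is the theorem of Akizuki, Kodaira and Nakano.

\begin{lemma}\label{ample}
If $\sL$ is an ample invertible sheaf on $D$, then
$\omega\otimes f^*\sL$ is $\delta$-ample.
\end{lemma}

\begin{proof}
For $\nu$ sufficiently large and divisible $f_*\omega^\nu$ is locally
free and weakly positive over $D$, hence nef, and
$f^*f_*\omega^\nu\to\omega^\nu$ is surjective (\cite{V-Z}, section 3).
Therefore $f_*\omega^\nu\otimes\sL^\nu$ is ample, and
$(\omega\otimes f^*\sL)^\nu$ is the pullback of the ample sheaf
$\sO(1)$ under a $D$-morphism $X\to\PP(f_*\omega^\nu\otimes\sL^\nu)$.
Each fibre of this morphism lies in a fibre of $f$, and $\omega^\nu$
is trivial on it. So its dimension is at most $\delta$.
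\end{proof}

\begin{lemma}\label{vanish}
Let $\sL$ be admissible and let $0\leq j\leq n-1$. Then
$$
H^q\big(X,\Omega^p_X\otimes\omega^{-1}\otimes
f^*(S^j\sE\otimes\sL^{-1})\big)=0
\mbox{ \ \ for \ \ }p+q<n+r-\delta.
$$
\end{lemma}

\begin{proof}
$S^j\sE$ is a direct factor of $\sE^{\otimes j}$. The latter has a
filtration with graded pieces
$\sT_1^\vee\otimes\cdots\otimes\sT_j^\vee$, where the $\sT_i$ are
graded pieces of $T_Y|_D$, as in \ref{bounded}. It is enough to prove
the lemma with $S^j\sE$ replaced by such a product.

For a graded piece $\sT$ let $\sP_\bullet$ be the complex
$\sP_r\to\cdots\to\sP_0$ from \ref{bounded}, placed in degrees
$-r,\ldots,0$. Its only cohomology sheaves are $\sT$ in degree $0$ and
a locally free sheaf $\sZ$ in degree $-r$. In the distinguished
triangle
$$
\sZ[r]\longrightarrow\sP_\bullet\longrightarrow\sT\longrightarrow
\sZ[r+1]
$$
the last arrow lies in $H^{r+1}(D,\sT^\vee\otimes\sZ)=0$. Hence $\sT$
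is a direct factor of $\sP_\bullet$ in the derived category.

Taking duals and tensor products one finds that
$\sT_1^\vee\otimes\cdots\otimes\sT_j^\vee$ is a direct factor of a
bounded complex $\sQ^\bullet$, concentrated in non-negative degrees,
whose terms are direct sums of invertible sheaves $\sR^{-1}$ with
$\sR\otimes\sB^j$ nef. For those
$$
\sR\otimes\sL=(\sR\otimes\sB^j)\otimes\sB^{n-1-j}\otimes
(\sL\otimes\sB^{1-n})
$$
is ample. By \ref{ample} and by Sommese's theorem
$$
H^{q-i}\big(X,\Omega^p_X\otimes\omega^{-1}\otimes
f^*(\sQ^i\otimes\sL^{-1})\big)=0
$$
for all $i\geq 0$. So the $q$-th hypercohomology group of
$\Omega^p_X\otimes\omega^{-1}\otimes f^*(\sQ^\bullet\otimes\sL^{-1})$
is zero, as well as each of its direct factors.
\end{proof}

\section{Koszul complexes and the first obstruction}

For a homomorphism $v:\sF\to\sG$ of locally free sheaves on $X$ and
for $p\geq 0$ let $K^p(v)$ be the complex
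$$
S^p\sF\longrightarrow S^{p-1}\sF\otimes\sG\longrightarrow\cdots
\longrightarrow\sF\otimes\Lambda^{p-1}\sG\longrightarrow\Lambda^p\sG,
$$
with $S^j\sF\otimes\Lambda^{p-j}\sG$ in degree $-j$, and with the
differential
$$
d(e_1\cdots e_j\otimes\eta)=\sum_{i=1}^j
e_1\cdots\widehat{e_i}\cdots e_j\otimes v(e_i)\wedge\eta.
$$
If $v$ is the inclusion of a subbundle, $K^p(v)$ is a resolution of
$\Lambda^p(\sG/\sF)$, since the characteristic is zero. This applies
to the inclusion $u_0:f^*\Omega^1_D\to\Omega^1_X$. We will also need
the composite
$$
u:f^*\sE\longrightarrow f^*\Omega^1_D\longrightarrow\Omega^1_X,
$$
with kernel $f^*\sC$ and cokernel $\Omega^1_{X/D}$. The complexes
$K^p(u)$ are the derived exterior powers of the cotangent complex of
$X$ over $Y$ (see \cite{Ill}), although we will only use the explicit
description. Let $\epsilon_p:K^p(u)\to\Omega^p_{X/D}$ be the natural
map, given in degree zero by the restriction $\eta\mapsto\bar{\eta}$
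of forms to the fibres.

\begin{lemma}\label{koszul}
For $\sL$ admissible, for $0\leq p\leq n-1$ and for $p+q<n+r-\delta$
one has
$$
\HH^q\big(X,K^p(u)\otimes\omega^{-1}\otimes f^*\sL^{-1}\big)=0.
$$
\end{lemma}

\begin{proof}
The term of degree $-j$ contributes a subquotient of
$$
H^{q+j}\big(X,\Omega_X^{p-j}\otimes\omega^{-1}\otimes
f^*(S^j\sE\otimes\sL^{-1})\big),
$$
and this group is zero by \ref{vanish}.
\end{proof}

Let $o(f)\in{\rm Ext}^2(\Omega^1_{X/D},f^*\sC)$ be the class of the
exact sequence
$$
0\longrightarrow f^*\sC\longrightarrow f^*\sE
\stackrel{u}{\longrightarrow}\Omega^1_X\longrightarrow
\Omega^1_{X/D}\longrightarrow 0.
$$
Up to sign it is the third arrow in the distinguished triangle
$$
f^*\sC[1]\longrightarrow K^1(u)
\stackrel{\epsilon_1}{\longrightarrow}\Omega^1_{X/D}
\longrightarrow f^*\sC[2].
$$
So $o(f)=0$ if and only if $\epsilon_1$ has a right inverse in the
derived category.

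\begin{proposition}\label{first}
If $\sN_1,\ldots,\sN_c$ are admissible and if
$r>\delta+{\rm Min}\{c,n\}$, then $o(f)=0$.
\end{proposition}

\begin{proof}
Let $J$ be the kernel of the surjection $K^n(u)\to K^n(u_0)$.

\begin{claim}\label{kernel}
$\HH^1(X,J\otimes\omega^{-1})=0$.
\end{claim}

\begin{proof}
The sequence (\ref{conormal}) gives for each $j$ the exact Koszul
sequence
$$
\cdots\to\Lambda^2\sC\otimes S^{j-2}\sE\to
\sC\otimes S^{j-1}\sE\to S^j\sE\to S^j\Omega^1_D\to 0.
$$
We pull it back to $X$ and tensor it with $\Omega_X^{n-j}$. Since
$u(f^*\sC)=0$, the differential $d$ commutes with the multiplication
by local sections of $f^*\sC$. Hence for varying $j$ these sequences
form an exact sequence of complexes
$$
0\longrightarrow C_s\longrightarrow\cdots\longrightarrow C_1
\longrightarrow J\longrightarrow 0,
\mbox{ \ \ with \ \ }
C_i\simeq f^*\Lambda^i\sC\otimes K^{n-i}(u)[i]
$$
and with $s={\rm Min}\{c,n\}$. It is therefore sufficient to show that
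$$
\HH^i(X,C_i\otimes\omega^{-1})\simeq
\HH^{2i}\big(X,K^{n-i}(u)\otimes\omega^{-1}\otimes
f^*\Lambda^i\sC\big)
$$
is zero for $1\leq i\leq s$. The sheaf $\Lambda^i\sC$ is a direct sum
of inverses of admissible sheaves, and
$(n-i)+2i\leq n+s<n+r-\delta$. So \ref{koszul} applies.
\end{proof}

$K^n(u_0)$ is a resolution of $\omega$. By \ref{kernel} the section
$1\in H^0(X,\sO_X)$ lifts to an element
$$
\sigma\in\HH^0(X,K^n(u)\otimes\omega^{-1})
\mbox{ \ \ with \ \ }\epsilon_n(\sigma)=1.
$$
In order to pass from $K^n(u)$ to $K^1(u)$ we define
$$
\Delta:K^n(u)\longrightarrow K^1(u)\otimes\Omega^{n-1}_{X/D}
$$
to be zero in degrees $\leq -2$, by
$\Delta(e\otimes\eta)=e\otimes\bar{\eta}$ in degree $-1$, and by
$$
\Delta(\eta_1\wedge\cdots\wedge\eta_n)=\sum_{i=1}^n(-1)^{i-1}\,
\eta_i\otimes\bar{\eta}_1\wedge\cdots\wedge
\widehat{\bar{\eta}_i}\wedge\cdots\wedge\bar{\eta}_n
$$
in degree $0$. The restriction of $u(e)$ to the fibres is zero. This
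implies both that $\Delta(u(e)\wedge\eta)=u(e)\otimes\bar{\eta}$, and
that $\Delta\circ d=0$ on the term of degree $-2$. So $\Delta$ is a
morphism of complexes.

One has $(\epsilon_1\otimes{\rm id})\circ\Delta=
\bar{\Delta}\circ\epsilon_n$, where
$\bar{\Delta}:\omega\to\Omega^1_{X/D}\otimes\Omega^{n-1}_{X/D}$ is
given by the same formula as $\Delta$ in degree zero. If
$\theta_1,\ldots,\theta_n$ is a local basis of $\Omega^1_{X/D}$, with
dual basis $\xi_1,\ldots,\xi_n$, then
$\bar{\Delta}\otimes{\rm id}_{\omega^{-1}}$ sends $1$ to
$\sum\theta_i\otimes\xi_i$, which is the identity of $\Omega^1_{X/D}$.
Hence
$$
\Delta(\sigma)\in\HH^0(X,K^1(u)\otimes T_{X/D})=
{\rm Hom}_{D^b(X)}(\Omega^1_{X/D},K^1(u))
$$
is a right inverse of $\epsilon_1$.
\end{proof}

\begin{corollary}\label{bundle}
Assume either that the assumptions made in \ref{first} hold true, or
that $f$ lifts to a smooth morphism $X_2\to D_2$. Then there exist a
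locally free sheaf $\sG$ on $X$ and exact sequences
\begin{gather}
0\longrightarrow f^*\sC\longrightarrow\sG\longrightarrow\Omega^1_X
\longrightarrow 0,\label{G1}\\
0\longrightarrow f^*\sE\stackrel{v}{\longrightarrow}\sG
\longrightarrow\Omega^1_{X/D}\longrightarrow 0.\label{G2}
\end{gather}
\end{corollary}

\begin{proof}
The sequence (\ref{taut}) induces an exact sequence
$$
{\rm Ext}^1(\Omega^1_X,f^*\sC)\longrightarrow
{\rm Ext}^1(f^*\Omega^1_D,f^*\sC)\longrightarrow
{\rm Ext}^2(\Omega^1_{X/D},f^*\sC),
$$
whose second map sends the class of the pullback of (\ref{conormal})
to $\pm o(f)$. So in the first case there is an extension (\ref{G1})
in which the preimage of $f^*\Omega^1_D$ is isomorphic to $f^*\sE$.
This gives (\ref{G2}).

In the second case we choose $\sG=\Omega^1_{X_2}|_X$. Since
$\Omega^1_{D_2}|_D=\sE$, the smoothness of $X_2\to D_2$ gives
(\ref{G2}). The natural surjection $\sG\to\Omega^1_X$ maps (\ref{G2})
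to (\ref{taut}), hence its kernel is the kernel $f^*\sC$ of
$f^*\sE\to f^*\Omega^1_D$.
\end{proof}

\section{Formal extension of families}

\begin{proposition}\label{tangent}
Under either one of the assumptions made in \ref{bundle} one has
$$
H^q(X,T_{X/D}\otimes f^*\sL^{-1})=0
$$
for all admissible sheaves $\sL$ and for all $q\leq r-\delta$.
\end{proposition}

\begin{proof}
By (\ref{G2}) the complex $K^{n-1}(v)\otimes\omega^{-1}$ is a
resolution of $T_{X/D}$. So we have to show that
$$
H^{q+j}\big(X,\Lambda^{n-1-j}\sG\otimes\omega^{-1}\otimes
f^*(S^j\sE\otimes\sL^{-1})\big)=0
$$
for $0\leq j\leq n-1$. By (\ref{G1}) the sheaf $\Lambda^{n-1-j}\sG$
has a filtration with graded pieces
$f^*\Lambda^i\sC\otimes\Omega_X^{n-1-j-i}$, for $i\geq 0$. Each
$\Lambda^i\sC\otimes\sL^{-1}$ is a direct sum of inverses of
admissible sheaves, and
$$
(n-1-j-i)+(q+j)\leq n-1+q<n+r-\delta.
$$
The proposition follows from \ref{vanish}.
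\end{proof}

In the situation of \ref{main}, for example, \ref{tangent} says that
$H^q(X,T_{X/D}\otimes f^*\sA^{-d})$ is zero for $q\leq\dim(D)$ and for
all $d>a\cdot(n-1)$, no matter how large the degrees $d_i$ are.

\begin{corollary}\label{formal}
Under the assumptions made in \ref{general} the given family over
$D_k$ lifts to a family $(f_l:X_l\to D_l,\sH_l)$, for each $l\geq k$.
The lifting is unique, up to a unique isomorphism inducing the
identity over $D_k$.
\end{corollary}

\begin{proof}
In both cases, i) and ii), one has $r-\delta\geq 2$, and one of the
assumptions in \ref{bundle} holds true. Let $l\geq k$. The sheaf
$\sI^l/\sI^{l+1}=S^l\sC$ is a direct sum of sheaves $\sL^{-1}$, where
$\sL$ is a product of $l$ of the $\sN_i$. The numerical class of $\sL$
is a convex combination of those of $\sN_1^l,\ldots,\sN_c^l$, so $\sL$
is admissible. By \ref{tangent}
$$
H^q(X,T_{X/D}\otimes f^*S^l\sC)=0\mbox{ \ \ for \ \ }q=0,\ 1,\ 2.
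$$
The obstruction to lifting the smooth morphism $f_l$ to $D_{l+1}$ lies
in this group for $q=2$. The isomorphism classes of liftings form a
torsor under the one for $q=1$, and the one for $q=0$ is the
automorphism group of a lifting (\cite{SGA1}, III, section 6). So
$f_{l+1}$ exists, and it is unique up to a unique isomorphism. It is
proper, and it has the same fibres as $f$. This settles the
canonically polarized case.

In the same way the liftings of $\sH_l$ to $X_{l+1}$ are governed by
the groups $H^q(X,f^*S^l\sC)$, for $q=0,\ 1,\ 2$. The pullback of an
ample sheaf on $D$ is $n$-ample. So these groups vanish for $q<r$ by
Sommese's theorem, and we assumed $r\geq 3$.
\end{proof}

\section{Algebraization}

In order to apply \ref{setup}, c), we describe a family by locally
free sheaves on its base. Let $(g:V\to W,\sH)$ be a family over a
noetherian scheme. A pair $(m,b)$ of positive integers will be called
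suitable if the following two conditions are satisfied:
\begin{enumerate}
\item[a)] $\sH^m$ and $\sH^{m+1}$ are relatively very ample and
without higher direct images.
\end{enumerate}
Then $\sF=g_*\sH^m$ and $\sF'=g_*\sH^{m+1}$ are locally free, and $V$
is a closed subscheme of $P=\PP(\sF)\times_W\PP(\sF')$. Its ideal
sheaf $\sJ$ is flat over $W$. Let $p:P\to W$ be the projection.
\begin{enumerate}
\item[b)] $\sJ(b,b)$ has no higher direct images under $p$, and it is
generated by $\sQ=p_*\sJ(b,b)$.
\end{enumerate}
Suitable pairs exist by Serre's theorems. By cohomology and base
change both conditions can be checked on the fibres, and they are open
conditions on $W$. Moreover $\sQ$ is a subbundle of
$S^b\sF\otimes S^b\sF'$, and the formation of $\sF$, $\sF'$ and $\sQ$
commutes with base change. The triple $(\sF,\sF',\sQ)$ determines the
family: $V$ is the zero scheme of $p^*\sQ\to\sO_P(b,b)$, and
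$\sH=\sO_P(-1,1)|_V$. In the same way an isomorphism of families is
determined by the induced isomorphisms of the sheaves $\sF$ and
$\sF'$.

\begin{proof}[Proof of \ref{general}]
We choose a pair $(m,b)$ which is suitable for the family over $D$. It
is then suitable for all the families $(f_l,\sH_l)$ in \ref{formal}.
The corresponding triples are compatible with the restriction from
$D_{l+1}$ to $D_l$. So they define locally free sheaves $\hat{\sF}$,
$\hat{\sF}'$ and $\hat{\sQ}$ on $\hat{Y}$, together with a
homomorphism $\hat{\sQ}\to S^b\hat{\sF}\otimes S^b\hat{\sF}'$. By
\ref{setup}, c), those are the completions of locally free sheaves
$\sF$, $\sF'$, $\sQ$ and of a homomorphism
$\sQ\to S^b\sF\otimes S^b\sF'$ on a non-singular Zariski neighborhood
$U$ of $D$.

Let $V\subset\PP(\sF)\times_U\PP(\sF')$ be the zero scheme of the
induced map $p^*\sQ\to\sO(b,b)$, let $g:V\to U$ be the projection, and
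put $\sH=\sO(-1,1)|_V$. For all $l\geq k$ the restriction of $(g,\sH)$
to $D_l$ is $(f_l,\sH_l)$. By the local criterion for flatness $g$ is
flat at all points of $X$, hence smooth at those points. Since $g$ is
proper, we may shrink $U$ and assume that $g$ is smooth. As $U$ is
connected, all fibres are connected and of dimension $n$.

Ampleness on the fibres is an open condition. So after shrinking $U$
again $\sH$ is $g$-ample, and in the canonically polarized case the
same holds true for $\omega_{V/U}$. In general, the invariance of
plurigenera \cite{Siu} implies that $g_*\omega^\nu_{V/U}$ commutes
with base change. Hence for $\nu$ as in the proof of \ref{ample} the
map $g^*g_*\omega^\nu_{V/U}\to\omega^\nu_{V/U}$ is surjective over
$D$, and therefore over a neighborhood of $D$. We have found an
extension of the family.

Next let $(V,\sH)$ and $(\tilde{V},\tilde{\sH})$ be two extensions. On
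a small neighborhood $U$ the pair $(m,b)$ is suitable for both, and
one obtains triples $(\sF,\sF',\sQ)$ and
$(\tilde{\sF},\tilde{\sF}',\tilde{\sQ})$. By \ref{formal} the identity
over $D_k$ extends to a unique compatible system of isomorphisms over
the $D_l$. It induces an isomorphism between the completions of the
two triples. By \ref{setup}, c), after shrinking $U$, the latter comes
from isomorphisms $\sF\to\tilde{\sF}$ and $\sF'\to\tilde{\sF}'$. The
induced map
$$
\sQ\longrightarrow(S^b\tilde{\sF}\otimes S^b\tilde{\sF}')/\tilde{\sQ}
$$
is zero, since its completion is zero. The subbundles $\sQ$ and
$\tilde{\sQ}$ have the same rank, so they correspond to each other.
This gives an isomorphism of the two families which is the identity
over $D_k$.

Finally, by \ref{formal} two such isomorphisms agree over all the
$D_l$. So they induce the same maps on $\sF$ and on $\sF'$, and they
coincide.
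\end{proof}

\section{Cyclic coverings and abelian varieties}

\begin{proof}[Proof of \ref{cover}]
Let $p:L\to W$ be the total space of $\sL$, and let
$$
Y={\rm Proj}\Big(\Big(\bigoplus_{i\geq 0}H^0(W,\sL^i)\Big)[z]\Big),
\mbox{ \ \ with \ }\deg(z)=1.
$$
This is a normal projective variety, obtained by adding one point to
$L$. If $s$ is an equation of the branch divisor, then $D$ is the
ample Cartier divisor $z^m=s$ on $Y$. It lies in $L$, and its normal
sheaf is $\pi^*\sL^m$. The exact sequence
$$
0\longrightarrow\pi^*\sL\longrightarrow T_Y|_D\longrightarrow
\pi^*T_W\longrightarrow 0
$$
shows that $T_Y|_D$ is $\sB$-bounded for $\sB=\pi^*\sA^{a(W,\sA)}$. So
\ref{general}, i), applies with $c=1$, and a given family $X\to D$ in
$\sM_h(D)$ extends to the complement of a finite subset of $Y$. We
choose an open subset $W_0\subset W$ with finite complement, such that
the extension $V$ is defined over $L_0=p^{-1}(W_0)$. Let $V_0\to W_0$
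be its restriction to the zero section.

\begin{claim}\label{pullback}
$V$ and $p^*V_0$ are isomorphic over $L_0$.
\end{claim}

\begin{proof}
A non-constant morphism $\A^1\to M_h$ is quasi-finite. So by
\cite{V-Z}, theorem 0.1, the morphism $L_0\to M_h$ induced by $V$ is
constant on the fibres of $p$. Hence it coincides with the one induced
by $p^*V_0$.

The scheme $I={\rm Isom}_{L_0}(V,p^*V_0)$ is finite and unramified
over $L_0$ (see \cite{M-M}). Over the geometric generic fibre
$\Lambda\simeq\A^1$ of $p$ all fibres of the two families are
isomorphic to one manifold. So the fibres of $I$ over $\Lambda$ have
constant length, and $I\times_{L_0}\Lambda$ is an \'etale covering of
$\Lambda$, necessarily trivial. The identity over the origin extends
to a unique section over $\Lambda$. By uniqueness this section is
defined over $\C(W)$, and it gives a rational section of $I\to L_0$.
Since $I$ is finite over the normal variety $L_0$, this section is a
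morphism.
\end{proof}

By \ref{pullback} the family $X$ is isomorphic to $\pi^*V_0$ over
$\pi^{-1}(W_0)$. So it carries a descent datum over the complement of
a finite subset of $D\times_WD$. This scheme is finite and flat over
$W$, hence Cohen-Macaulay and of pure dimension at least two. The
descent datum is a section of the affine morphism
$$
{\rm Isom}(pr_1^*X,pr_2^*X)\longrightarrow D\times_WD,
$$
and therefore it extends to $D\times_WD$. The cocycle condition holds
true outside of a finite subset of the Cohen-Macaulay scheme
$D\times_WD\times_WD$, hence everywhere. Since $\omega_{X/D}$ is
relatively ample, the descent is effective (\cite{SGA1}, VIII, 7.8),
and $X$ is the pullback of a family in $\sM_h(W)$.
\end{proof}

\begin{proof}[Proof of \ref{abelian}]
Here $a=0$. By \ref{main} a family over $D$ extends to a family
$g:V\to U$, where $Y\setminus U$ has codimension at least two in $Y$.
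Assume that $g$ is not isotrivial, and let $\bar{U}$ be a non-singular
projective compactification of $U$ with a normal crossing boundary
$B$. By \cite{V-Z2}, theorem 1.4, i), for some $\mu>0$ the sheaf
$S^\mu\Omega^1_{\bar{U}}(\log B)$ contains an invertible sheaf of
positive Kodaira dimension. Its restriction to $U$ extends to an
invertible subsheaf $\sR$ of $S^\mu\Omega^1_Y$. Sections of its powers
extend from $U$ to $Y$ as well, so $\kappa(\sR)>0$. On the other hand
$S^\mu\Omega^1_Y$ is trivial, hence $\sR$ is isomorphic to a subsheaf
of $\sO_Y$, a contradiction.
\end{proof}

\end{document}
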